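\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\OA}{\operatorname{OA}}

\begin{document}
\title{On tight designs of higher strength\\ in Hamming association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mukerjee and Kageyama (1994) conjectured that a tight $t$-design in $H(n,2)$ with $t\ge8$
has $n=t+1$. We prove this for all $t\equiv0,1\pmod 4$ and for all $t\ge4000$, and show that
the conjecture has at most finitely many counterexamples altogether. Consequently, over all
alphabets and all strengths $t\ge4$, only finitely many tight orthogonal arrays are not
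binary parity check codes. The proof for large $t$ uses the integrality of triple
intersection numbers to bound the Vandermonde determinant of the distances.
\end{abstract}

\section{Introduction}

An {\em orthogonal array} $\OA(N,n,q,t)$, where $t\le n$, has $N$ rows and $n$ columns over
$q$ symbols, and every choice of $t$ columns shows each word of length $t$ the same number of
times. In the language of Delsarte~\cite{D}, its rows form a {\em $t$-design} in the Hamming
association scheme $H(n,q)$. Rao~\cite{R} proved that
\[
N\ge\sum_{k=0}^e\binom nk(q-1)^k\quad(t=2e),\qquad
N\ge q\sum_{k=0}^e\binom{n-1}k(q-1)^k\quad(t=2e+1),
\]
and the design is {\em tight} when equality holds. Keeping the rows with a given first symbol
and deleting that symbol turns a tight $(2e+1)$-design in $H(n,q)$ into a tight $2e$-design
in $H(n-1,q)$, so even strength is the essential case.

For every $t$, the binary words of length $t+1$ whose weight has a given parity form a tight
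$t$-design. These are the only binary tight designs with $n=t+1$, and we call them
{\em trivial}. The known nontrivial examples with $t\ge4$ are the duals of the Golay codes
and of their extensions.

Gavrilyuk, Suda and Vidali~\cite{GSV} settled strength $4$ by excluding the family left open
by Noda~\cite{N}. The present state of the problem, as recorded in~\cite{GS}, is as follows.

\begin{theorem}\label{thm:known}
Let $C$ be a nontrivial tight $2e$-design in $H(n,q)$.
\begin{enumerate}
\item {\rm\cite{N,GSV}} If $e=2$, then $(|C|,n,q)=(243,11,3)$.
\item {\rm\cite{H}} If $e\ge3$, then $q=2$.
\item {\rm\cite{MK}} If $e=3$, then $n=23$. If $4\le e\le6$, then $n$ is at least $10^9$.
\end{enumerate}
\end{theorem}

Mukerjee and Kageyama~\cite{MK} conjectured that every binary tight design of strength
$t\ge8$ is trivial. The analogous problem for the Johnson schemes was solved by
Xiang~\cite{X}. For Krawtchouk polynomials of a fixed degree there are Diophantine results
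on integral zeros, see~\cite{KL}, and complete lists in degrees $6$ and $7$~\cite{SW}. We
know of no earlier result that proves the conjecture for infinitely many strengths.
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $C$ be a tight $2e$-design in $H(n,2)$ with $e\ge4$.
\begin{enumerate}
\item If $e$ is even, then $C$ is trivial.
\item If $e\ge2000$, then $C$ is trivial.
\item If $e$ is odd, then $n$ is bounded by an effectively computable function of $e$.
If $e=5$, then $C$ is trivial.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:known} and the reduction from odd to even strength, it gives
a classification for all alphabets up to finitely many exceptions.

\begin{corollary}\label{cor:main}
There are only finitely many nontrivial tight designs of strength $t\ge4$ in all the schemes
$H(n,q)$ together. Each of them satisfies one of the following:
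\begin{enumerate}
\item $(t,n,q)$ is $(4,11,3)$, $(5,12,3)$, $(6,23,2)$ or $(7,24,2)$;
\item $q=2$, $t\equiv2,3\pmod4$, $14\le t<4000$, and $n$ is less than an effectively
computable absolute constant.
\end{enumerate}
\end{corollary}

We do not prove the whole conjecture. Case (2) is a finite problem, but we have not carried
out the computation that would decide it.

The proof runs as follows. By Delsarte's theorem, the inner products in $C$ are the zeros of
a Krawtchouk polynomial $P$, and divisors of their differences are controlled by $|C|$.
For even $e$, the value $P(0)$ is a product of linear factors in $n$, each nearly coprime to
$|C|$, and this is enough. For odd $e$ there is no such product. We then factor the
Vandermonde determinant of the zeros into generalized factorials $d_0,\dots,d_{e-1}$.
A Wronskian identity shows that the first third of these are small. Triple intersection
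numbers show that the others are on average not much larger than $|C|^{1/3}$. The resulting
upper bound for the determinant is about $n^{2e^2/9}$, while its actual size is at least
about $n^{e^2/4}$.

Several ingredients come from earlier work. The combination of triple intersection numbers
with the fixing of coordinates is the method of~\cite{GSV}, continued in~\cite{GS}.
Lemma~\ref{lem:int} is a form of the integrality conditions of Calderbank and
Goethals~\cite{CG} and of the Larman--Rogers--Seidel ratios, see~\cite{No}. The numbers
$d_j$ are Bhargava's factorials~\cite{B}. The Wronskian is used as in the proof of the
Mason--Stothers theorem~\cite{St}, and a coefficient is extracted from values on a grid as in
the Combinatorial Nullstellensatz~\cite{A}.

Section~\ref{sec:pre} collects the facts we need on Krawtchouk polynomials and
integer-valued polynomials. Section~\ref{sec:div} derives divisibility conditions and proves
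parts (1) and (3) of Theorem~\ref{thm:main}. Section~\ref{sec:triple} treats triple
intersection numbers and proves part (2).

\section{Preliminaries}\label{sec:pre}

From now on $C$ is a tight $2e$-design in $H(n,2)$ with $e\ge4$, and
\[
N=|C|=\sum_{k=0}^e\binom nk,\qquad m=n-1,\qquad \nu=n+1,\qquad
\ell=\operatorname{lcm}(1,\dots,e).
\]
Since $2^{2e}$ divides $N$ and $N<2^n$, we have $m\ge2e$. The trivial designs are those with
$m=2e$, so {\em we assume throughout that $m>2e$}. We write $[y^k]g$ for the coefficient of
$y^k$ in $g$, and $\ord_p$ for the $p$-adic valuation.

\subsection{Krawtchouk polynomials}

Define polynomials $P_k(y)$ by
\begin{equation}\label{eq:gen}
F(\tau,y)=(1+\tau)^{(m+y)/2}(1-\tau)^{(m-y)/2}=\sum_{k\ge0}P_k(y)\frac{\tau^k}{k!},
\end{equation}
and put $P=P_e$. From $(1-\tau^2)\partial_\tau F=(y-m\tau)F$ we obtain
\begin{equation}\label{eq:rec}
P_{k+1}=yP_k-\beta_kP_{k-1},\qquad\beta_k=k(m-k+1).
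\end{equation}
So $P_k\in\Z[m,y]$ is monic of degree $k$ in $y$, and $P_k(-y)=(-1)^kP_k(y)$. For $k\le e$
its zeros are the eigenvalues of a symmetric tridiagonal matrix with zero diagonal and
off-diagonal entries $\sqrt{\beta_i}$, so they have absolute value at most $2\sqrt{em}$.

The identity $2(1+\tau)\partial_\tau F=(m+y)F(\tau,y)-(m-y)F(\tau,y+2)$ and \eqref{eq:rec}
give
\begin{equation}\label{eq:shift}
(m-y)P(y+2)=(m-y-2e)P(y)+2\beta_eP_{e-1}(y).
\end{equation}
Combining this with the same equation at $-y$ yields
\begin{equation}\label{eq:diff}
(m-y)P(y+2)+(m+y)P(y-2)=2(m-2e)P(y).
\end{equation}
By \eqref{eq:gen} and \eqref{eq:diff},
\begin{equation}\label{eq:values}
P(\nu)=e!\,N,\qquad P(m)=e!\binom me,\qquad P(m-2)=\frac{m-2e}{m}P(m).
\end{equation}
For a zero $a$ of $P$, let $L_a(y)=P(y)/((y-a)P'(a))$ be the Lagrange polynomial. With
$h_j=\beta_1\cdots\beta_j$, the Christoffel--Darboux formula reads
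\begin{equation}\label{eq:CD}
\frac{P_{e-1}(a)P'(a)}{h_{e-1}}\,L_a(y)=\sum_{j=0}^{e-1}\frac{P_j(a)P_j(y)}{h_j}.
\end{equation}

\subsection{Tight designs as sets of sign vectors}

We use the alphabet $\{\pm1\}$ and write $x_T=\prod_{i\in T}x_i$. The design property says
that $\sum_{x\in C}x_T=0$ for $1\le|T|\le2e$. Hence the set
\[
X=\{\pm(1,x)\mid x\in C\}\subset\{\pm1\}^\nu
\]
has $2N$ points, and a polynomial of degree at most $2e$ has the same average over $X$ as
over $\{\pm1\}^\nu$.

\begin{theorem}[{\cite[Theorem~5.21]{D}}]\label{thm:delsarte}
The distances between distinct points of $C$ take exactly $e$ values. They are the zeros of
the polynomial in $d$ given by the coefficient of $\tau^e$ in
$(1-\tau)^{d-1}(1+\tau)^{n-d}$.
\end{theorem}

That polynomial is $P(\nu-2d)/e!$. Thus the set $S$ of zeros of $P$ consists of $e$ distinct
integers congruent to $m$ modulo $2$, and $S=-S$. It is the set of inner products $u\cdot v$
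with $u,v\in X$ and $v\ne\pm u$.

\subsection{Integer-valued polynomials}

If $h$ has degree at most $e$ and $h(\Z)\subset\Z$, then
\begin{equation}\label{eq:lip}
x-x'\ \text{ divides }\ \ell\,(h(x)-h(x'))\qquad(x,x'\in\Z).
\end{equation}
Indeed, with $k=x-x'$, the difference $h(x)-h(x')$ is an integral combination of the numbers
$\binom ki=\frac ki\binom{k-1}{i-1}$, $1\le i\le e$.

If nonzero integers $b_1,\dots,b_k$ form an arithmetic progression with difference prime to
$p$, then at most $\lfloor k/p^i\rfloor+1$ of them are multiples of $p^i$. Therefore
\begin{equation}\label{eq:AP}
\ord_p(b_1\cdots b_k/k!)\le\max_i\ord_p b_i .
\end{equation}
We also use Hanson's bound~\cite{Ha}: $\operatorname{lcm}(1,\dots,k)<3^k$ for all $k\ge1$.

For $0\le j\le e-1$, let $I_j$ be the group of all $g\in\Q[y]$ with $\deg g\le j$ and
$g(S)\subset\Z$. By Lagrange interpolation it is finitely generated, and it contains $y^j$.
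So the coefficients $[y^j]g$ with $g\in I_j$ form a group $d_j^{-1}\Z$ for a positive integer
$d_j$. Fix $g_j\in I_j$ with leading term $y^j/d_j$. Let $V$ be the product of the
differences $b-a$ over all $a<b$ in $S$.

\begin{lemma}[cf.~\cite{B}]\label{lem:fact}
We have $d_{j-1}\mid d_j$, $d_jI_j\subset\Z[y]$ and $V=d_0d_1\cdots d_{e-1}$.
\end{lemma}
\begin{proof}
The first claim follows from $yg_{j-1}\in I_j$. If $g\in I_j$ and $[y^j]g=k/d_j$, then
$(d_j/d_{j-1})g-kyg_{j-1}\in I_{j-1}$, and the second claim follows by induction. Finally,
$g_0,\dots,g_{e-1}$ is a basis of $I_{e-1}$, which evaluation maps isomorphically onto
$\Z^S$. The matrix $(g_j(a))$ therefore has determinant $\pm1$, and this determinant is
$\pm V/(d_0\cdots d_{e-1})$.
\end{proof}

\section{Divisibility conditions and strength divisible by $4$}\label{sec:div}

\begin{lemma}\label{lem:int}
For $g\in I_{e-1}$ the following hold:
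\begin{enumerate}
\item $g(\nu)\in\Z$;
\item $Ng(m-2x)\in\Z$ for all $x\in\Z$;
\item $(e-1)!\,N\,[y^{e-1}]g\in\Z$.
\end{enumerate}
In particular, $d_j$ divides $e!\,N$ for every $j$.
\end{lemma}
\begin{proof}
Fix $u\in C$. On $\{\pm1\}^n$ we may expand $g(1+u\cdot x)=\sum_T\gamma_Tu_Tx_T$, where
$\gamma_T=0$ for $|T|\ge e$, and $\gamma_T=(e-1)!\,[y^{e-1}]g$ for $|T|=e-1$. For $|T|\le e$,
the design property gives
\[
N\gamma_T=\sum_{x\in C}g(1+u\cdot x)u_Tx_T\equiv g(\nu)\pmod\Z,
\]
since $1+u\cdot x\in S$ for $x\ne u$. Taking $|T|=e$ proves (1). Then all $N\gamma_T$ are
integers, which proves (3). It also shows that the polynomial in (2) is integral at $n+1$
consecutive integers, hence at all integers. The last claim follows from (3) and
Lemma~\ref{lem:fact}.
\end{proof}

\begin{lemma}\label{lem:odd}
If an odd prime $p$ divides $N$, then $\ord_p(m-j)\le\ord_p\ell$ for $0\le j<e$.
\end{lemma}
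\begin{proof}
The polynomial $h(x)=\sum_{k\le e}\binom xk$ satisfies $h(n)=N$ and $h(j+1)=2^{j+1}$. By
\eqref{eq:lip}, $m-j$ divides $\ell(N-2^{j+1})$, and $N-2^{j+1}$ is prime to $p$.
\end{proof}

\begin{lemma}\label{lem:shift}
For $c\in S$, the integers $P(c\pm2)$ and $P(c\pm4)$ are nonzero, and $P(c\pm4)$ divides
$4(m-2e)\,e!\,P(m)$.
\end{lemma}
\begin{proof}
By \eqref{eq:rec}, $\gcd(P_{k+1}(c),P_k(c))$ divides $\beta_k\gcd(P_k(c),P_{k-1}(c))$. As
$P_e(c)=0$, it follows that $P_{e-1}(c)$ divides $h_{e-1}\ne0$. Equation \eqref{eq:shift} at
$c$ and equation \eqref{eq:diff} at $c+2$ give
\[
(m-c)P(c+2)=2\beta_eP_{e-1}(c),\qquad(m-c-2)P(c+4)=2(m-2e)P(c+2).
\]
Since $h_e=e!\,P(m)$, this proves the claims with the plus sign. The others follow from
$S=-S$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $e=2f$, then $m\ge12f-6$.
\end{lemma}
\begin{proof}
The differences of elements of $S$ are even, and by Lemma~\ref{lem:shift} they are at least
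$6$. If $c,c+6\in S$, then \eqref{eq:diff} at $c+2$ and at $c+4$ gives
\[
(m+1)^2-(c+3)^2=(m-c-2)(m+c+4)=4(m-2e)^2.
\]
So all gaps of length $6$ have midpoints of the same absolute value. The positive elements
$a_1<\dots<a_f$ of $S$ therefore satisfy $a_i\ge8i-6$. The coefficient of $y^{e-2}$ in $P$
shows that $\sum a_i^2=\beta_1+\dots+\beta_{e-1}$. Hence
\[
f(2f-1)\Big(m-\frac{4f-4}3\Big)\ge\sum_{i=1}^f(8i-6)^2=\frac{f(64f^2-48f-4)}3,
\]
that is, $m\ge12f-4-4/(2f-1)$. Since $f\ge2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $e=2f$ and $\kappa=\binom{m/2}f>0$. By \eqref{eq:gen},
\[
P(0)=(-1)^fe!\,\kappa,\qquad\kappa=\frac{m(m-2)\cdots(m-2f+2)}{2^ff!}.
\]
We claim that $\ord_p\kappa\le\ord_p\ell$ for every odd prime $p$. If $p\mid N$, this follows
from Lemma~\ref{lem:odd} and \eqref{eq:AP}.

Suppose that $p\nmid N$. For $a\in S$, the polynomial $NL_a(m-2x)$ is integer-valued by
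Lemma~\ref{lem:int}(2). It takes the value $N$ at $x=(m-a)/2$ and the value $0$ at
$x=(m+a)/2$, so $a\mid\ell N$ by \eqref{eq:lip}. Thus the least common multiple $a^*$ of the
elements of $S$ has $\ord_pa^*\le\ord_p\ell$. The polynomial
\[
g(y)=a^*\,\frac{P(y)-P(0)}{yP(0)}
\]
takes the value $-a^*/a$ at $a\in S$, so it lies in $I_{e-1}$. By Lemma~\ref{lem:int}(3),
$Na^*/(e\kappa)$ is an integer, and the claim follows.

If $m$ is odd, then $\ord_2\kappa\le0$. If $m$ is even, then $2^{\ord_2\kappa}\le m/2$ by
\eqref{eq:AP}. So $\kappa\le(m/2)\ell'$, where $\ell'$ is the odd part of $\ell$. With
Lemma~\ref{lem:lower} we get
\begin{equation}\label{eq:even}
\binom{6f-4}{f-1}\le\binom{m/2-1}{f-1}\le f\ell'.
\end{equation}
For $2\le f\le8$ this is false:
\[
\begin{array}{c|rrrrrrr}
f&2&3&4&5&6&7&8\\\hline
\binom{6f-4}{f-1}&8&91&1140&14950&201376&2760681&38320568\\
f\ell'&6&45&420&1575&20790&315315&360360
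\end{array}
\]
Let $f\ge9$. The $2$-part of $\ell$ exceeds $f$, so $f\ell'<\ell<9^f$. On the other hand,
$\binom{50}8=536878650>9^9$, and passing from $f$ to $f+1$ multiplies the left side of
\eqref{eq:even} by
\[
6\cdot\frac{6f+2}{5f+2}\cdot\frac{6f+1}{5f+1}\cdot\frac{6f-1}{5f}\cdot
\frac{6f-2}{5f-1}\cdot\frac{6f-3}{5f-2}>6\cdot1.1^5>9 .
\]
So \eqref{eq:even} fails for every $f\ge2$, and the assumption $m>2e$ is untenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $e=2f+1$, so that $0\in S$, and put $D=P'(0)$. Lemma~\ref{lem:int}(1) applied to $L_0$
shows that
\begin{equation}\label{eq:D}
D\ \text{ divides }\ P(\nu)/\nu .
\end{equation}
Differentiating \eqref{eq:gen} with respect to $y$ gives
\[
D=e!\sum_{i=0}^f\frac{(-1)^{f-i}}{2i+1}\binom{m/2}{f-i}.
\]
For the moment regard $m$ as an indeterminate. Then $D$ has degree $f$ and leading
coefficient $\pm e!!$, while $P(\nu)=e!\sum_{k\le e}\binom{m+1}k$ is monic in $\Z[m]$. If
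$D$ divided $P(\nu)$ in $\Q[m]$, Gauss's lemma would give $D/e!!\in\Z[m]$. Choose a prime
$p=2i+1$ with $f<p<2f$, and set $m=2(f-i)$. In the sum above, the $i$-th term is then
$\pm1/p$ and all other terms are $p$-integral. As $\ord_pe!=1$, we obtain $\ord_pD=0$,
although $p\mid e!!$. This is a contradiction.

Thus $\delta P(\nu)=QD+R$ with a positive integer $\delta$ and $Q,R\in\Z[m]$, where $R\ne0$
and $\deg R<f$. For the actual value of $m$, \eqref{eq:D} gives $D(m)\mid R(m)$. Beyond a
computable bound we have $0<|R(m)|<|D(m)|$, so $m$ is at most that bound.

Now let $e=5$. Then $P=y^5-10(\nu-4)y^3+Dy$ with $D=15\nu^2-110\nu+184$. The number $D$ is a
square, because the zeros of $P$ are integers. By \eqref{eq:D}, it divides $\nu^2E$, where
$E=\nu^2-10\nu+40$. We have $\gcd(D,\nu)\mid184$. The identities
\[
D-15E=8(5\nu-52),\qquad25E-(5\nu-52)(5\nu+2)=1104
\]
give $\gcd(D,E)\mid8\cdot1104$. Hence $D\mid2^{13}\cdot3\cdot23^3$. Moreover, $D>1024$
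because $\nu>12$, and $3D+53=5(3\nu-11)^2$, so that $D\equiv4\pmod5$. This leaves
$D=23^2\cdot4^s$ with $s\in\{2,4,6\}$. The corresponding values $5089$, $81265$ and $1300081$
of $(3D+53)/5$ are not squares.
\end{proof}

\section{Triple intersection numbers and large strength}\label{sec:triple}

In this section $e\ge2000$. We start with lower bounds for $m$ and $V$.

\begin{lemma}\label{lem:size}
We have $m\ge2^{0.49e}$ and $V\ge m^{e(e-1)/4}$.
\end{lemma}
\begin{proof}
The product $P(m)P(m-2)=\prod_{a\in S}(m-a)(m-a-2)$ is divisible by $8^e$. Put
$\lambda=\ord_2\binom me$ and $\lambda'=\ord_2(m-2e)$. Then \eqref{eq:values} and
$\ord_2e!\le e$ give $2\lambda+\lambda'\ge e$. By \eqref{eq:AP}, $2^\lambda$ divides $m-j$
for some $0\le j<e$. So the smaller of $2^\lambda$ and $2^{\lambda'}$ divides $2e-j$, and the
larger is at most $m$. Hence $2^e\le2em^2$, which implies the first bound.

Setting $y=a$ in \eqref{eq:CD} shows that $|P'(a)|\ge|P_{e-1}(a)|$. By \eqref{eq:rec}, the
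resultant of $P_{k+1}$ and $P_k$ is $\pm\beta_k^k$ times that of $P_k$ and $P_{k-1}$. Since
$\beta_k\ge m$ for $1\le k<e$,
\[
V^2=\prod_{a\in S}|P'(a)|\ge\prod_{a\in S}|P_{e-1}(a)|=\prod_{k=1}^{e-1}\beta_k^k
\ge m^{e(e-1)/2}.\qedhere
\]
\end{proof}

The next lemma replaces Lagrange interpolation on $S$, whose denominators $P'(a)$ are the
very numbers we want to bound. Put
\[
S^*=(S-4)\cup S\cup(S+4),\qquad\Omega=16(m-2e)(m-2e-1)\,e!^2\binom me>0 .
\]

\begin{lemma}\label{lem:wronski}
There are integers $\omega_s$ $(s\in S^*)$ such that
\[
\sum_{s\in S^*}\omega_sh(s)=\Omega\,[y^{e-3}]h
\]
for every polynomial $h$ of degree at most $e-3$.
\end{lemma}
\begin{proof}
Let
\[
A(y)=(m-y)(m-y-2),\qquad B(y)=2y^2+4(m-2e)^2-2m^2-4m,
\]
and set $U=A(y)P(y+4)$ and $\bar U=A(-y)P(y-4)$. Multiply \eqref{eq:diff} at $y+2$ by $m-y$,
multiply \eqref{eq:diff} at $y-2$ by $m+y$, and add. After one more use of \eqref{eq:diff}
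we get
\begin{equation}\label{eq:abc}
U+\bar U=BP .
\end{equation}
Since $m\ge10e$, the polynomial $B$ has no real zero. By Lemma~\ref{lem:shift}, $S$ is
disjoint from $S\pm4$. A common point of $S-4$ and $S+4$ would lie in $S$ by \eqref{eq:abc}.
So the three sets are pairwise disjoint.

The polynomials $U$ and $\bar U$ are monic of degree $e+2$, with next coefficients
$-2(m-2e-1)$ and $2(m-2e-1)$. Hence $W=U'\bar U-U\bar U'$ has leading term
$4(m-2e-1)y^{2e+2}$. The rational function
\[
\frac{h(y)W(y)}{P(y+4)P(y)P(y-4)}
\]
has at most simple poles, all in $S^*$, and its residues add up to $4(m-2e-1)[y^{e-3}]h$.
The residue at $s\in S\mp4$ is $\pm h(s)A(s)A(-s)/P(s)$. By \eqref{eq:abc} we also have
$W=U'BP-U(BP)'$, so the residue at $s\in S$ is $-h(s)A(s)B(s)/P(s-4)$. By
Lemma~\ref{lem:shift}, multiplication by $4(m-2e)\,e!\,P(m)$ clears all these denominators.
\end{proof}

We next check that every triple of inner products occurs.

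\begin{lemma}\label{lem:triples}
For all $a,b,c\in S$ there are $u,v,w\in X$ with $v\cdot w=b$, $u\cdot w=a$ and
$u\cdot v=c$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:delsarte} we can choose $u,v$ with $u\cdot v=c$. They agree in
$(\nu+c)/2\ge2$ coordinates, say in the first two. Let primes denote restriction to the other
$m$ coordinates. The number of $x\in X$ with $x_1=u_1$, $x_2=-u_2$, $u\cdot x=a$ and
$v\cdot x=b$ is the sum over $X$ of
\[
\tfrac14(1+u_1x_1)(1-u_2x_2)L_a(u'\cdot x')L_b(v'\cdot x').
\]
This polynomial has degree $2e$, so the number equals $N/2$ times the average of
$L_a(u'\cdot x')L_b(v'\cdot x')$ over $x'\in\{\pm1\}^m$.

By \eqref{eq:gen}, $P_j(u'\cdot x')=j!\sum_{|T|=j}u'_Tx'_T$. Thus the average of
$P_i(u'\cdot x')P_j(v'\cdot x')$ is $\delta_{ij}\,j!\,P_j(c-2)$. By \eqref{eq:CD}, our number
is a nonzero multiple of
\[
1+\sum_{j=1}^{e-1}\frac{j!\,P_j(a)P_j(b)P_j(c-2)}{h_j^2}.
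\]
The bound on the zeros of $P_j$ shows that each of the three values of $P_j$ has absolute
value at most $(6\sqrt{em})^j$. Also $h_j\ge j!\,(m/2)^j$. So the $j$-th term is at most
$\eta^j/j!$ in absolute value, where $\eta=864e^{3/2}/\sqrt m<1/2$ by Lemma~\ref{lem:size}.
The displayed expression is therefore positive.
\end{proof}

\begin{lemma}\label{lem:three}
The following hold.
\begin{enumerate}
\item If $3j\le e-3$, then $d_j\mid\Omega$.
\item Let $r_1+r_2+r_3=2\sigma$, where $\sigma\le e-6$ is an integer and
$0\le r_i\le\sigma$. Put $\mu_i=\sigma-r_i$. Then
$\rho=r_1!\,r_2!\,r_3!/(\mu_1!\,\mu_2!\,\mu_3!)$ is an integer not exceeding $e^e$, and
\[
d_{r_1}d_{r_2}d_{r_3}\ \text{ divides }\ N\rho\,\Omega^3 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The polynomial $G=d_jg_j$ is monic with integer coefficients, and its values on $S$ are
multiples of $d_j$. So the values of $h=y^{e-3-3j}G(y-4)G(y)G(y+4)$ on $S^*$ are multiples of
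$d_j$. Now apply Lemma~\ref{lem:wronski}.

(2) We have $r_1=\mu_2+\mu_3$, and cyclically. Hence
$\rho=(r_1!/\mu_2!)(r_2!/\mu_3!)(r_3!/\mu_1!)$ is a product of $\sigma$ positive integers,
each at most $e$.

{\em Step 1: a polynomial in three variables.}
For $u',v',w'\in\{\pm1\}^{\nu-12}$ put $y_1=v'\cdot w'$, $y_2=u'\cdot w'$ and
$y_3=u'\cdot v'$. We claim that the average of
\[
g_{r_1}(u'\cdot x')\,g_{r_2}(v'\cdot x')\,g_{r_3}(w'\cdot x')
\]
over $x'\in\{\pm1\}^{\nu-12}$ is a polynomial $\Phi(y_1,y_2,y_3)$ of total degree $\sigma$,
whose homogeneous part of degree $\sigma$ is
\begin{equation}\label{eq:top}
\frac{\rho}{d_{r_1}d_{r_2}d_{r_3}}\,y_1^{\mu_1}y_2^{\mu_2}y_3^{\mu_3}.
\end{equation}
There are power series $\psi_0,\dots,\psi_3$ in $\tau_1,\tau_2,\tau_3$ such that, for all
signs $\varepsilon,\varepsilon'$,
\[
\log\cosh(\tau_1+\varepsilon\tau_2+\varepsilon'\tau_3)
=\psi_0+\varepsilon\varepsilon'\psi_1+\varepsilon'\psi_2+\varepsilon\psi_3 .
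\]
All four start in degree $2$, and the quadratic parts of $\psi_1,\psi_2,\psi_3$ are
$\tau_2\tau_3$, $\tau_1\tau_3$, $\tau_1\tau_2$. The average of
$\exp(\tau_1u'\cdot x'+\tau_2v'\cdot x'+\tau_3w'\cdot x')$ is
\[
\prod_i\cosh(\tau_1+u'_iv'_i\tau_2+u'_iw'_i\tau_3)
=\exp\big((\nu-12)\psi_0+y_1\psi_1+y_2\psi_2+y_3\psi_3\big).
\]
The coefficient of $\tau_1^{k_1}\tau_2^{k_2}\tau_3^{k_3}$ here is a polynomial in
$y_1,y_2,y_3$ of degree at most $(k_1+k_2+k_3)/2$. Its part of exactly that degree is the
corresponding coefficient in $\exp(y_1\tau_2\tau_3+y_2\tau_1\tau_3+y_3\tau_1\tau_2)$. This
proves the claim.

{\em Step 2: $N\Phi$ is integral on $S^*\times S^*\times S^*$.}
Let $c_1,c_2,c_3\in S$ and $s_1,s_2,s_3\in\{-4,0,4\}$. By Lemma~\ref{lem:triples}, choose
$u,v,w\in X$ with $(v\cdot w,u\cdot w,u\cdot v)=(c_1,c_2,c_3)$. Up to sign, the columns
$(u_i,v_i,w_i)$ are of four types. Each type occurs at least $(\nu-6\sqrt{em})/4\ge12$
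times. Hence any $3\times12$ sign matrix can be realized, up to the signs of its columns, by
restricting $u,v,w$ to twelve suitable coordinates.

Consider the block
\[
\begin{array}{c|rrrr}
u&1&1&1&1\\
v&\varepsilon&\varepsilon&\varepsilon'&\varepsilon'\\
w&1&-1&1&-1\\\hline
\xi&1&-1&-1&1
\end{array}
\]
with signs chosen so that $2\varepsilon+2\varepsilon'=s_3$. Its first two rows have inner
product $s_3$, and every other pair of rows is orthogonal. Permuting the roles of $u,v,w$
gives similar blocks for $s_1$ and $s_2$. Changing the sign of a whole column, including the
entry of $\xi$, preserves inner products. We thus obtain a set $T$ of twelve coordinates and
a vector $\xi\in\{\pm1\}^T$ with two properties: $\xi$ is orthogonal to the restrictions of
$u,v,w$ to $T$, and the restrictions $u',v',w'$ to the complement of $T$ have
$y_i=c_i-s_i$.

If $x\in X$ agrees with $\xi$ on $T$, then $u\cdot x=u'\cdot x'$, and this number lies in $S$
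because $x\ne\pm u$. The same holds for $v$ and $w$. So
\[
\sum_{x\in X,\ x|_T=\xi}g_{r_1}(u\cdot x)\,g_{r_2}(v\cdot x)\,g_{r_3}(w\cdot x)
\]
is an integer. Indeed, it is an integral combination of the triple intersection numbers of
$u,v,w$, counted among the points that agree with $\xi$. The condition $x|_T=\xi$ has an
indicator polynomial of degree $12$, and $12+2\sigma\le2e$. By the design property, the sum
equals
\[
2^{-11}N\,\Phi(c_1-s_1,c_2-s_2,c_3-s_3).
\]

{\em Step 3: the leading coefficient.}
By Lemma~\ref{lem:wronski}, the functional $h\mapsto\sum_s\omega_ss^{e-3-\mu_i}h(s)$
annihilates $y^k$ for $k<\mu_i$ and sends $y^{\mu_i}$ to $\Omega$. Apply it to $N\Phi$ in the
variable $y_i$, for $i=1,2,3$. By Step 2 the result is an integer. Every monomial of $\Phi$
other than \eqref{eq:top} has degree less than $\mu_i$ in some $y_i$, so it is annihilated.
The result is therefore $N\rho\,\Omega^3/(d_{r_1}d_{r_2}d_{r_3})$.
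\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We first remove the large factor $\binom me$ from $\Omega$. Let
\[
\Lambda=16(m-2e)(m-2e-1)\,e!^2\,\ell\cdot2^{\ord_2\binom me}.
\]
By \eqref{eq:AP} and Hanson's bound, $\Lambda\le16\,m^3\,e!^2\,3^e$. If a prime $p$ divides
$2N$, then $\ord_p\Omega\le\ord_p\Lambda$; for odd $p$ this follows from
Lemma~\ref{lem:odd} and \eqref{eq:AP}. If $p\nmid2N$, then
$\ord_pd_j\le\ord_pe!\le\ord_p\Lambda$ for all $j$, by Lemma~\ref{lem:int}. Consequently both
parts of Lemma~\ref{lem:three} remain true with $\Lambda$ in place of $\Omega$.

Put $k=\lfloor e/3\rfloor-2$. Part (1) of that lemma gives
\[
d_0\cdots d_{k-1}\le\Lambda^k .
\]
For $0\le s<k$, part (2) applies to $(r_1,r_2,r_3)=(k+s,\,2k+s,\,3k-2s)$ with $\sigma=3k$, so
\[
d_{k+s}\,d_{2k+s}\,d_{3k-2s}\le Ne^e\Lambda^3 .
\]
Multiply these $k$ inequalities, and use $d_{3k-2s}^2\ge d_{3k-2s-1}d_{3k-2s-2}$. We obtain
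\[
(d_k\cdots d_{3k-1})^{3/2}\le(Ne^e\Lambda^3)^k .
\]
At most eight indices $j\ge3k$ remain, and for each of them $d_j\le e!\,N$. Hence
\[
V\le\Lambda^{3k}\,(Ne^e)^{2k/3}\,(e!\,N)^8 .
\]
As $S=-S$, we have $e!\,N=\prod_{a\in S}(\nu-a)\le\nu^e$. Since $e^e\le3^ee!$, both $e!\,N$
and $Ne^e$ are at most $(4m)^e$. Now use $3k\le e$, compare with Lemma~\ref{lem:size}, and
take $e$-th roots:
\[
m^{(e-1)/4}\le16\,m^3\,e!^2\,3^e\,(4m)^{2e/9+8}.
\]
Equivalently,
\[
\Big(\frac e{36}-\frac{45}4\Big)\log_2m\le20+\frac{4e}9+e\log_23+2\log_2e!\,.
\]
By Stirling's formula $e!\le(2e/5)^e$, so the right side is at most $e(2\log_2e-0.6)$. With
$\log_2m\ge0.49e$ this gives
\[
0.49\Big(\frac e{36}-\frac{45}4\Big)\le2\log_2e-0.6 .
\]
At $e=2000$ the left side exceeds $21.7$ and the right side is less than $21.4$. For
$e\ge2000$ the left side has the larger derivative. This contradiction shows that $m=2e$.
\end{proof}

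\end{document}
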